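# A first-moment proof of the TAP formula for spherical linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Qiu and Sen that the free energy of Bayesian linear regression with a spherical prior is asymptotically the maximum of the TAP functional. The proof works at every noise level. It uses no limit theorem from random matrix theory, no operator-norm bound, no local density estimate and no result from spin glass theory. A short addendum gives the error $O_P(1/p)$ with no assumption on the ratio of sample size to dimension.

## 1. Statement and previous work

Let $X$ be an $n\times p$ matrix with i.i.d. $N(0,1/n)$ entries. Let $\beta_0$ have the uniform law $\pi_0$ on the sphere of radius $\sqrt p$ in $\mathbb R^p$, and let $\varepsilon\sim N(0,\Delta I_n)$. These three are independent, and $y=X\beta_0+\varepsilon$. The partition function and the TAP functional are

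$$
Z=\int e^{-\|y-X\beta\|^2/(2\Delta)}\,d\pi_0(\beta),
$$

$$
f_\alpha(a)=-\frac{\|y-Xa\|^2}{2\Delta p}-\frac\alpha2\log\Big(1+\frac{1-\|a\|^2/p}{\Delta\alpha}\Big)+\frac12\log\Big(1-\frac{\|a\|^2}{p}\Big).
$$

We set $f_\alpha(a)=-\infty$ for $\|a\|\ge\sqrt p$.

**Theorem 1.** *Fix $\alpha,\Delta\in(0,\infty)$. If $p\to\infty$ and $n/p\to\alpha$, then*

$$
\frac1p\log Z-\sup_{\|a\|\le\sqrt p}f_\alpha(a)\longrightarrow0\quad\text{in probability.}
$$

**Theorem 2.** *Fix $\Delta>0$ and let $n=n(p)\ge1$ be any sequence. Then*

$$
\frac1p\log Z-\sup_{\|a\|\le\sqrt p}f_{n/p}(a)=O_P(1/p).
$$

Here $Y_p=O_P(r_p)$ means that $Y_p/r_p$ is tight.

### Previous proofs

The formula goes back to a prediction of Krzakala, Manoel, Tramel and Zdeborová [1]. We know of three proofs.

* **Qiu and Sen [2]** proved Theorem 1 for sufficiently large $\Delta$. Their lower bound uses a second-moment argument on spherical bands. Their upper bound uses a perturbed model, overlap concentration and a diverging number of replicas.

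* **Yu and Liu [3]** extended it to all $\Delta>0$ by dominating the TAP functional with a ridge objective. They compute the free energy from the replica-symmetric formula of Reeves and Pfister. They also use an operator-norm bound, the Marchenko–Pastur law and concentration of the free energy.

* **Liu and Yu [4]** gave the most direct proof so far. They obtain the rate $O_P(1/p)$ when $n/p=\alpha+O(p^{-1/2})$, for a class of designs that includes the Gaussian one. They write the ratio of the spherical and Gaussian-prior partition functions as a ratio of radial densities. They control this ratio by a two-sided local density estimate, which requires an operator-norm bound. They then use Marchenko–Pastur asymptotics for a log-determinant and a resolvent trace. For i.i.d. designs, their spectral inputs come from theorems of Bai–Yin and Najim–Yao. They also prove results on posterior geometry, which we do not address.

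### What is new

The main contribution is the proof of Theorem 1. We keep the algebraic ridge comparison of [3, 4], which is inequality (3) below, and replace both analytic parts of the argument.

| Step | In [4] | Here |
|---|---|---|
| Spherical prior to Gaussian prior | Local density estimate and operator-norm bound | Bayes' formula and Jensen's inequality (Lemma 1) |
| Log-determinant and norm of the ridge estimator | Marchenko–Pastur asymptotics for two spectral statistics, and their evaluation | Orthogonality and two first moments (Lemmas 2–4) |

The second replacement rests on the following observation. For $A=I+X^\top X/\Delta$, the first moments of $\det A$ and $(\det A)^{-1/2}$ bound $\log\det A$ from opposite sides, and the two bounds match at every $\Delta$. The second of these computations produces the Onsager and entropy terms of $f_\alpha$ directly. It also locates the norm of the ridge estimator.

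Besides elementary probability and Gaussian integrals, we use only the Cauchy–Binet formula and Stirling's formula. Theorem 2 is a by-product. For Gaussian designs, it removes the aspect-ratio assumption from the free-energy estimate of [4].

Several ingredients have precedents. The radial coupling (4) is used in [3]. Lemma 1 adapts the standard bound on the relative entropy of two Gaussian-smoothed laws by their quadratic transport cost (see [5]). Lemma 2 is a variant of a norm estimate in [4]. Computing an expected determinant by expansion is classical (compare [6]). So is the Gaussian-integral formula for $\mathbb E(\det A)^{-1/2}$ (see [7]), and the same annealed computation of the Onsager term appears in [2]. The limit of $p^{-1}\log\det A$, which we obtain along the way, is the Verdú–Shamai formula [8].

## 2. Proof of Theorem 1

Put $t=1/\Delta$. The function $(\alpha,s)\mapsto\alpha\log(1+ts/\alpha)$ is uniformly continuous on compact subsets of $(0,\infty)\times[0,1]$. Hence replacing $\alpha$ by $n/p$ changes $\sup f_\alpha$ by $o(1)$. **From now on $\alpha=n/p$ and $f=f_{n/p}$.** All implicit constants depend only on $t$.

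For $s>0$ define

$$
h(s)=s-1-\log s\ \ge 0,\qquad \Phi(s)=h(s)+\alpha\log(1+ts/\alpha),
$$

and set $\Phi(s)=+\infty$ for $s\le0$. Since $\Phi\ge h$, the function $\Phi$ attains its minimum $\Phi_*$ at some $\sigma>0$. We have

$$
\Phi'(s)=1-\frac1s+\frac{t}{1+ts/\alpha},\qquad \frac1{1+t}\le\sigma\le1,\qquad 0\le\Phi_*\le\Phi(1)\le t, \tag{1}
$$

where the bounds on $\sigma$ follow from $\Phi'(\sigma)=0$.

### Completing the square

Let

$$
A=I+tX^\top X,\qquad L=\log\det A,\qquad b=tA^{-1}X^\top y,\qquad \hat s=1-\|b\|^2/p .
$$

The vector $b$ is the ridge estimator. The ridge objective $R(a)=t\|y-Xa\|^2+\|a\|^2$ satisfies $R(a)=R(b)+(a-b)^\top A(a-b)$. Writing $\gamma=N(0,I_p)$, we get

$$
Z_G:=\int e^{-t\|y-Xu\|^2/2}\,d\gamma(u)=e^{-(R(b)+L)/2}. \tag{2}
$$

By the definition of $f$,

$$
-2pf(a)=R(a)+p\,\Phi(1-\|a\|^2/p).
$$

The right side is at least $R(b)+p\Phi_*$ for every $a$, and equals $R(b)+p\Phi(\hat s)$ at $a=b$. Together with (2), this gives

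$$
L-p\Phi(\hat s)\ \le\ 2\big(p\sup f-\log Z_G\big)\ \le\ L-p\Phi_* . \tag{3}
$$

We will show that $\log Z-\log Z_G=O_P(1)$ and that both ends of (3) are $o_P(p)$.

### Changing the prior

Realize the signal as $\beta_0=\sqrt p\,g/\|g\|$, where $g\sim\gamma$ is independent of $(X,\varepsilon)$. Then

$$
\mathbb E\|\beta_0-g\|^2=\mathbb E\big(\|g\|-\sqrt p\big)^2\le\frac{\mathbb E(\|g\|^2-p)^2}{p}=2. \tag{4}
$$

**Lemma 1.** $\ \mathbb E\,|\log Z-\log Z_G|\le1+t$.

*Proof.* Put $U=\log(Z/Z_G)$, $w=X(\beta_0-g)$ and

$$
W=\frac t2\big(\|y-Xg\|^2-\|y-X\beta_0\|^2\big)=\frac t2\|w\|^2+t\langle w,\varepsilon\rangle .
$$

Integrating first over $\varepsilon\sim N(0,I_n/t)$, and then using $\mathbb EX^\top X=I$ and (4), we find

$$
\mathbb Ee^{-W}=1,\qquad \mathbb EW=\frac t2\,\mathbb E\|w\|^2\le t .
$$

By Bayes' formula, the law of $g$ given $(X,y)$ has density $Z^{-1}e^{-t\|y-X\beta_0\|^2/2}$ with respect to $\gamma$, where $\beta_0$ is viewed as a function of $g$. Therefore

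$$
\mathbb E[e^{-W}\mid X,y]=Z_G/Z=e^{-U},
$$

and Jensen's inequality gives $U\le\mathbb E[W\mid X,y]$. Since $|u|\le u+e^{-u}$ for all real $u$, we conclude that $\mathbb E|U|\le\mathbb EW+\mathbb Ee^{-W}\le t+1$. ∎

Next let

$$
v=A^{-1}(g-tX^\top\varepsilon),\qquad S=\|v\|^2/p .
$$

The vector $v$ is the error that ridge regression would make if the signal were $g$.

**Lemma 2.** *Given $X$, the law of $v$ is $N(0,A^{-1})$. Moreover, $\hat s=S+O_P(p^{-1/2})$.*

*Proof.* Given $X$, the pair $(g,v)$ is centered Gaussian with $\operatorname{Cov}(v)=\operatorname{Cov}(g,v)=A^{-1}$. So $v$ and $g-v$ are conditionally independent, with covariances $A^{-1}$ and $I-A^{-1}$, both between $0$ and $I$. Hence $\mathbb E\langle g-v,v\rangle^2\le p$, and

$$
\|g-v\|^2+\|v\|^2=\|g\|^2-2\langle g-v,v\rangle=p+O_P(\sqrt p).
$$

Also, $b-(g-v)=(I-A^{-1})(\beta_0-g)$ has norm $O_P(1)$ by (4). Since $\|g-v\|=O_P(\sqrt p)$, it follows that $\|b\|^2+\|v\|^2=p+O_P(\sqrt p)$. ∎

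### Two first moments

**Lemma 3.** $\ \mathbb E\,e^{L}\le(1+t)\,e^{p\Phi_*}$.

*Proof.* Expand $\det(I+tX^\top X)$ in principal minors and apply Cauchy–Binet. This writes it as the sum of $t^k(\det M)^2$ over all $k\ge0$ and all $k\times k$ submatrices $M$ of $X$. The $k!$ terms in the Leibniz expansion of $\det M$ are orthogonal in $L^2$, so $\mathbb E(\det M)^2=k!/n^k$. Thus

$$
\mathbb Ee^L=\sum_{k=0}^{\min(n,p)}\binom nk\binom pk\frac{k!\,t^k}{n^k}
=\sum_{k=0}^{\min(n,p)}\binom nk\Big(\frac{t\sigma}{\alpha}\Big)^k\prod_{j=p-k+1}^p\frac{j}{p\sigma}.
$$

Write $\log_+=\max(\log,0)$. This function is nondecreasing and $\sigma\le1$, so the logarithm of the product is at most

$$
\sum_{j=1}^p\log_+\frac j{p\sigma}\ \le\ \log\frac1\sigma+p\int_0^1\log_+\frac x\sigma\,dx=\log\frac1\sigma+p\,h(\sigma).
$$

The binomial theorem now gives $\mathbb Ee^L\le\sigma^{-1}e^{ph(\sigma)}(1+t\sigma/\alpha)^n=\sigma^{-1}e^{p\Phi_*}$. Finally, $\sigma^{-1}\le1+t$ by (1). ∎

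For $\lambda>0$ put

$$
J(\lambda)=\int_0^\infty e^{-\lambda h(s)}\,\frac{ds}s=e^\lambda\lambda^{-\lambda}\,\Gamma(\lambda).
$$

By Stirling's formula, $J(\lambda)\sim\sqrt{2\pi/\lambda}$ as $\lambda\to\infty$.

**Lemma 4.** *For every measurable $\varphi:(0,\infty)\to[0,\infty)$,*

$$
\mathbb E\big[e^{-L/2}\varphi(S)\big]=\frac1{J(p/2)}\int_0^\infty\varphi(s)\,e^{-p\Phi(s)/2}\,\frac{ds}s .
$$

*Proof.* By Lemma 2, the law of $v$ given $X$ has density $u\mapsto e^{L/2}e^{-t\|Xu\|^2/2}$ with respect to $\gamma$. By Tonelli's theorem, the left side equals

$$
\int\varphi(\|u\|^2/p)\ \mathbb E\big[e^{-t\|Xu\|^2/2}\big]\,d\gamma(u).
$$

Write $s=\|u\|^2/p$. For fixed $u$ we have $Xu\sim N(0,(s/\alpha)I_n)$, so the inner expectation is $(1+ts/\alpha)^{-n/2}$. Under $\gamma$, the variable $s$ has the law of $\chi^2_p/p$, which is $J(p/2)^{-1}e^{-ph(s)/2}\,ds/s$. Multiplying these two factors gives the claim. ∎

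### Conclusion

Take $\varphi=e^{(p/2-1)\Phi}$ in Lemma 4. Since $\Phi\ge h$,

$$
\mathbb E\exp\Big(\frac{(p-2)\Phi(S)-L}{2}\Big)\le\frac{J(1)}{J(p/2)}=O(\sqrt p).
$$

Apply Markov's inequality to this bound and to Lemma 3. With probability $1-O(p^{-1/2})$,

$$
(p-2)\Phi(S)-2\log p\ \le\ L\ \le\ p\Phi_*+\log p .
$$

Since $\Phi(S)\ge\Phi_*$ and $0\le\Phi_*\le t$, this forces

$$
L/p=\Phi_*+o_P(1)\qquad\text{and}\qquad\Phi(S)=\Phi_*+o_P(1).
$$

In particular, with probability tending to one, $h(S)\le t+1$, and hence $S\ge c:=e^{-t-2}$. By (1), $|\Phi'|\le1+t+2/c$ on $[c/2,\infty)$. Lemma 2 therefore gives

$$
\Phi(\hat s)=\Phi(S)+o_P(1)=\Phi_*+o_P(1).
$$

So both ends of (3) are $o_P(p)$. By Lemma 1 we may replace $\log Z_G$ by $\log Z$, which proves Theorem 1. ∎

## 3. The rate: proof of Theorem 2

After setting $\alpha=n/p$, we made no use of the convergence of $n/p$. Thus (1)–(4) and Lemmas 1–4 hold for any sequence $n(p)$. To get the rate, we make a better choice of $\varphi$.

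First we bound $\Phi$ around its minimum:

$$
\sigma\,h(s/\sigma)\ \le\ \Phi(s)-\Phi_*\ \le\ h(s/\sigma)\qquad(s>0). \tag{5}
$$

To prove this, let $\psi(s)=s+ts/(1+ts/\alpha)$, so that $s\Phi'(s)=\psi(s)-1$ and $\psi(\sigma)=1$. The function $\psi(s)-s$ is increasing and $\psi(s)/s$ is decreasing. Hence

$$
s-\sigma\ \le\ s\Phi'(s)\ \le\ (s-\sigma)/\sigma\qquad\text{for }s\ge\sigma,
$$

and both inequalities reverse for $s\le\sigma$. Dividing by $s$ and integrating from $\sigma$ gives (5).

Put $\Lambda=L-p\Phi_*$ and $V=p(\Phi(S)-\Phi_*)\ge0$. Lemma 3 says that $\mathbb Ee^\Lambda\le1+t$. Lemma 4 with $\varphi=e^{p(\Phi+\Phi_*)/4}$, followed by (5), gives

$$
\mathbb E\,e^{V/4-\Lambda/2}=\frac1{J(p/2)}\int_0^\infty e^{-p(\Phi(s)-\Phi_*)/4}\,\frac{ds}s\le\frac{J(p\sigma/4)}{J(p/2)}=O(1).
$$

The last step uses $\sigma\ge1/(1+t)$.

Let $x>0$. By Markov's inequality, outside an event of probability $O(e^{-x})$ we have both $\Lambda\le x$ and $V/4-\Lambda/2\le x$. These imply $-2x\le\Lambda\le x$ and $V\le6x$. Thus $\Lambda$ and $V$ are $O_P(1)$.

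We now use the elementary bounds

$$
(\sqrt r-1)^2\le h(r)\le(r-1)^2/r,
$$

which follow from $\log z\le z-1$ at $z=\sqrt r$ and at $z=1/r$. The lower bound in (5) and $V=O_P(1)$ give $S=\sigma+O_P(p^{-1/2})$. By Lemma 2, also $\hat s=\sigma+O_P(p^{-1/2})$. The upper bound in (5) then gives $p(\Phi(\hat s)-\Phi_*)=O_P(1)$ on the event $\hat s\ge\sigma/2$, whose probability tends to one.

On that event both ends of (3) are $O_P(1)$, and Lemma 1 completes the proof. ∎

**Remark (other designs).** The local density estimate is also unnecessary for the free-energy comparison in the general setting of [4]. Let $X$ be any design independent of $(\beta_0,\varepsilon)$ such that

$$
\|X\|_F^2=O_P(p),\qquad L=p\Phi_*+O_P(1),\qquad p^{-1}\operatorname{tr}A^{-1}=\sigma+O_P(p^{-1/2}).
$$

These are the spectral inputs of [4], with the operator-norm bound weakened to a Frobenius-norm bound. The conclusion of Theorem 2 still holds, for the following reasons.

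The vector $\beta_0-g$ is rotationally invariant, so the proof of Lemma 1, conditional on $X$, gives

$$
\mathbb E\big[\,|\log(Z/Z_G)|\ \big|\ X\big]\le1+t\|X\|_F^2/p=O_P(1).
$$

Lemma 2 holds for every design. Given $X$, the variable $S$ has mean $p^{-1}\operatorname{tr}A^{-1}$ and variance at most $2/p$. Hence $\hat s=\sigma+O_P(p^{-1/2})$, and (3) and (5) finish the argument as above.
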